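\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Duality for arbitrary finite symmetry groups]{Duals of Quasihomogeneous Polynomials with Arbitrary Finite Symmetry Groups and the Orbifold E-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

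\begin{abstract}
The Berglund--H\"ubsch--Henningson construction gives a mirror partner to an invertible polynomial with a group of diagonal symmetries. Its extension by A.~Takahashi also allows permutations of the variables. We construct a dual for every quasihomogeneous polynomial with an isolated critical point and every finite group of its graded linear symmetries, and we prove that the two orbifold E-functions are mirror symmetric. The dual is a function on an affine toric variety with a finite group action and discrete torsion. The conjectures of W.~Ebeling and S.M.~Gusein-Zade on Takahashi's pairs follow as a special case. We also show that an icosahedral binary form of large degree has no mirror among the usual Landau--Ginzburg orbifolds, even with non-abelian groups and discrete torsion.
\end{abstract}

\maketitle

\section{Introduction}

A Landau--Ginzburg orbifold is a pair $(f,G)$, where $f$ is a quasihomogeneous polynomial with an isolated critical point and $G$ is a finite group of linear maps preserving $f$ and the weights. Its orbifold Hodge numbers are collected in the E-function $E(f,G)(u,v)$. The value of this function at $u=v=1$ is minus the reduced orbifold Euler characteristic of the Milnor fibre $V_f=\{f=1\}$. A mirror partner of $(f,G)$ must have the E-function $\pm E(f,G)(u^{-1},v)$. The basic problem is to construct such a partner from $f$ and $G$.

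For an invertible polynomial and a diagonal group, P.~Berglund, T.~H\"ubsch, and M.~Henningson \cite{BH2,BH1} did this by transposing the matrix of exponents. Proofs of the symmetry can be found in \cite{EGT,Kr}. Following a suggestion of A.~Takahashi, W.~Ebeling and S.M.~Gusein-Zade \cite{EG1} extended the construction to semidirect products of a diagonal group and a group $S$ of permutations. They found that $S$ has to satisfy a parity condition (PC). Under this condition they proved the symmetry of the reduced orbifold Euler characteristics for loops \cite{EG2} and for cyclic $S$ \cite{EG3}. They conjectured it for all $S$, and later also for the E-functions \cite{EG4}. Further cases are treated in \cite{BI,CJ,PWW}.

For non-invertible polynomials, M.~Kreuzer and H.~Skarke \cite{KS2,KS3} found by computer that many mirrors are missing among abelian Landau--Ginzburg orbifolds. One can look for them in toric geometry instead. P.~Clarke \cite{Cl} and L.~Borisov \cite{Bo} interpreted transposition in toric terms. V.~Batyrev \cite{Ba2} treated quasi-smooth Calabi--Yau hypersurfaces with diagonal groups. A.~Harder and S.~Lee \cite{HL} proved the symmetry of Hodge numbers for Clarke's pairs with generic coefficients (see also \cite{Wa}). A.~Stapledon \cite{Sta} compared the representations of a finite group of lattice automorphisms on the two sides of Batyrev--Borisov duality. In all these constructions the group normalizes a torus. They give no candidate for a primitive linear group, such as the simple group of order 168 acting on Klein's quartic.

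Here we define a dual of an arbitrary pair $(f,G)$ and prove that it has the mirror E-function (Theorem~\ref{main}). There are two main ingredients. First, Brauer's induction theorem shows that $G$ becomes a group of monomial matrices after a hyperbolic quadratic form is added to $f$. One can then transpose the rectangular matrix of exponents. Second, the Koszul complex of $f$ can be computed inside the cone over its Newton polytope, even if $f$ is degenerate with respect to this polytope (Proposition~\ref{cone}). This is needed because $G$ constrains the coefficients of $f$. For Takahashi's pairs the theorem gives the conjectures mentioned above (Corollary~\ref{BHHT}).

The dual lives on a toric variety which is usually singular, and its E-function is a stringy one in the sense of \cite{Ba1}. Some enlargement of the usual class of models is necessary: Theorem~\ref{nogo} shows that non-abelian groups and discrete torsion do not make this class closed under mirror symmetry. All our statements concern E-functions. We do not discuss products or categories.

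\section{Quasihomogeneous polynomials and duality for finite groups}

We write $\e[\theta]=\exp(2\pi i\theta)$ and apply this to vectors coordinatewise. Let $V=\C^n$ have coordinates $x_j$ of rational weights $0<q_j<1$, and let $V=\bigoplus V_q$ be the corresponding grading. For $m\in\R^n$ put $q(m)=\sum q_jm_j$. In a Landau--Ginzburg orbifold $(f,G)$, the polynomial $f$ has weight 1 and $G$ preserves each $V_q$. We call $G$ \emph{monomial} if each of its elements has the form
\[
g=(\lambda,\sigma),\qquad (gx)_j=\lambda_jx_{\sigma^{-1}(j)},
\]
where $\sigma\in S_n$ and the $\lambda_j$ are roots of unity.

\begin{Proposition}\label{brauer}
There is a graded $G$-module $V^-$ such that $G$ is monomial in some homogeneous basis of $V\oplus V^-\oplus(V^-)^*$. Here the dual of $V^-_q$ is given the weight $1-q$.
\end{Proposition}

\begin{proof}
By Brauer's theorem, the character of $V_q$ is an integer combination of characters induced from one-dimensional characters of subgroups. Hence $V_q\oplus V_q^-\cong V_q^+$, where $V_q^\pm$ are direct sums of such induced modules. Both $V_q^+$ and $(V_q^-)^*$ are monomial.
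\end{proof}

Adding to $f$ the pairing of $V^-$ with $(V^-)^*$, we get a Landau--Ginzburg orbifold with a monomial group. This is Kn\"orrer's stabilization \cite{Kn}, and it does not change the E-function (Section~\ref{secE}). The use of Brauer's theorem is modelled on the theory of local constants \cite{De}.

Now let $G$ be monomial, and let $S$ be its image in $S_n$. We choose:
\begin{itemize}
\item an $S$-invariant set $A$ of vectors $\mu\in\Z_{\ge0}^n$ with $q(\mu)=1$ which contains the exponents of all monomials of $f$, for instance just these exponents;
\item a finite $S$-invariant subgroup $D\subset(\C^*)^n$ which contains $\lambda$ for all $(\lambda,\sigma)\in G$. It need not preserve $f$.
\end{itemize}
Let $C\subset\R^n$ be the cone spanned by $A$. Let $M$ be the lattice of all $m\in\Z^n$ with $\lambda^m=1$ for $\lambda\in D$. The group of characters of $D$ is $D^*=\Z^n/M$. The torus $U=\C^n/M$ has $M$ as its lattice of one-parameter subgroups. The functions $Y_j=\e[\xi_j]$, $\xi\in U$, identify $U/D^*$ with $(\C^*)^n$.

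A \emph{twist} of a finite group $H$ is a function on commuting pairs of the form
\begin{equation}\label{twist}
\psi(h,h')=\epsilon(h,h')\,(-1)^{\dim L-\dim L^{\langle h,h'\rangle}},\qquad
\epsilon(h,h')=\frac{\alpha(h,h')}{\alpha(h',h)}.
\end{equation}
Here $\alpha$ is a 2-cocycle of $H$ with values in $\C^*$ (discrete torsion \cite{Va}) and $L$ is an orthogonal representation of $H$. We shall see that the sign is the effect of adding the quadratic form of $L$ to the function under consideration.

\begin{Definition}\label{dual}
The \emph{dual} of $(f,G)$ consists of:
\begin{itemize}
\item the affine toric variety $X\supset U$ of the cone $C$;
\item the regular function $W=Y_1+\dots+Y_n$ on $X$ and the finitely many-valued volume form $\omega=\prod_jY_j^{q_j}\bigwedge_jd\log Y_j$;
\item the finite group $G^\vee=D^*\rtimes G$, whose element $h=(k,g)$, $g=(\lambda,\sigma)$, acts by $\xi\mapsto\sigma\xi+k$;
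\item the twist $\psi$ of $G^\vee$ given by the permutation representation $L=\C^n$ of $S$ and by
\[
\alpha\big((k,g),(k',g')\big)=\lambda^{\sigma k'}.
\]
\end{itemize}
If $G$ is not monomial, one first applies Proposition~\ref{brauer}.
\end{Definition}

The function $\alpha$ is a cocycle, since it is the cup product of the crossed homomorphisms $h\mapsto\lambda$ and $h\mapsto k$. The action of $G^\vee$ need not be effective. The pair $(W,\omega)$ is that of K.~Hori and C.~Vafa~\cite{HV}.

\begin{Remark}\label{transpose}
The substitution $Y_j=\prod_{\mu\in A}y_\mu^{\mu_j}$ turns $W$ into the transposed polynomial
\[
\widetilde f=\sum_{j=1}^n\prod_{\mu\in A}y_\mu^{\mu_j}
\]
and $\prod Y_j^{q_j}$ into $\prod y_\mu$. If $A$ spans $\R^n$, then $X/D^*$ is the affine quotient of $\C^A$ by the group of diagonal matrices fixing all $Y_j$. This group has dimension $|A|-n$.

Suppose that $f=\sum_{\mu\in A}x^\mu$ is invertible, so that $A$ is a basis of $\R^n$. Let $G=G_0\rtimes S$, where $G_0$ lies in the group $G_f$ of diagonal symmetries of $f$. We can take $D=G_f$. Then $A$ is a basis of $M$, and $X=\C^n$, $W=\widetilde f$, $D^*=G_{\widetilde f}$. The form $\omega$ is a constant multiple of the standard one. The group $S$ permutes the variables of $\widetilde f$ as it permutes the monomials of $f$.
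\end{Remark}

\section{Orbifold E-function and fixed point sets in the dual torus}\label{secE}

Groups act on functions, forms and cohomology by pull-back under the inverse. Let $P$ be a smooth variety with a $\C^*$-action and a regular function $F$ such that $F(sx)=s^NF(x)$, $N>0$. The space $H^i(P,F):=H^i(P,F^{-1}(1);\C)$ carries a mixed Hodge structure and the monodromy $J=\e[1/N]$. For $p,p'\in\Q$ with $p+p'\in\Z$, its part of \emph{bidegree} $(p,p')$ is the $\e[p]$-eigenspace of $J$ in the graded piece of Hodge type $(\lfloor p\rfloor,\lfloor p'\rfloor)$. For an automorphism $h$ of finite order of these data put
\[
\Pi_h(P,F)=\sum_{i,p,p'}(-1)^i\tr\big(h\mid H^i(P,F)^{p,p'}\big)u^pv^{p'}.
\]
We use three standard facts.
\begin{itemize}
\item[(H1)] If $h$ permutes the strata of a stratification of $P$ by smooth $\C^*$-invariant subvarieties $T$, then $\Pi_h(P,F)=\sum_{hT=T}(uv)^{\codim T}\Pi_h(T,F)$. This follows from the Gysin sequences.
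\item[(H2)] If $f$ is quasihomogeneous with an isolated critical point, then $H^i(\C^n,f)=0$ for $i\ne n$. The bigraded space $H^n(\C^n,f)$ is equivariantly isomorphic to $\Omega_f=\Omega^n/df\wedge\Omega^{n-1}$, where forms of weight $w$ have bidegree $(n-w,w)$ \cite{Ste}. Here $dx_j$ has weight $q_j$, and $\Omega_f=\C$ for $n=0$.
\item[(H3)] For affine $P$, the complex $(\Omega^\bullet(P),d-dF\wedge)$ computes $H^*(P,F)$ functorially (see~\cite{Sab}).
\end{itemize}

For $g\in G$, let $V^g$ be the fixed subspace and $n_g$ its dimension. The restriction $f^g$ of $f$ to $V^g$ has an isolated critical point. If $g$ has the eigenvalues $\e[\theta_j]$, $0\le\theta_j<1$, then $\age(g)=\sum\theta_j$. For $g'$ commuting with $g$, let $\Phi_{g,g'}(t)=\sum_w\tr(g'\mid(\Omega_{f^g})_w)t^w$ and
\begin{equation}\label{Egg}
E_{g,g'}(f)=(uv)^{\age(g)-n/2}\,\Pi_{g'}(V^g,f^g)=(-u)^{n_g}(uv)^{\age(g)-n/2}\,\Phi_{g,g'}(v/u).
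\end{equation}
The \emph{orbifold E-function} with a twist $\psi$ is
\begin{equation}\label{Esum}
E(f,G,\psi)=\frac1{|G|}\sum_{gg'=g'g}\psi(g,g')E_{g,g'}(f).
\end{equation}
For $\psi=1$ this is the function $E(f,G)$ of \cite{EG4}. The Lefschetz formula gives $E(f,G)(1,1)=-\overline\chi^{\rm orb}(V_f,G)$.

The expression \eqref{Egg} is multiplicative under Sebastiani--Thom sums. For the pairing on $V^-\oplus(V^-)^*$ one has $\age(g)=(n-n_g)/2$ and $\Phi_{g,g'}=t^{n_g/2}$ with $n_g$ even, so $E_{g,g'}=1$. Thus the stabilization of Proposition~\ref{brauer} changes neither $E_{g,g'}(f)$ nor the parity of $n$. For the quadratic form of an orthogonal representation $L$ one gets
\[
E_{g,g'}=(-1)^{\dim L^g}\det(g'\mid L^g)=(-1)^{\dim L^{\langle g,g'\rangle}},
\]
which explains the sign in \eqref{twist}.

We turn to the dual. The flow $\xi\mapsto\xi+s(1,\dots,1)$ gives a $\C^*$-action which commutes with $G^\vee$ and rescales $W$. Choose a regular $S$-invariant subdivision of $C$ such that an element of $S$ preserving a cone fixes it pointwise. (Take an equivariant resolution \cite{CHS} and subdivide barycentrically.) Let $O_\gamma$ be the orbit corresponding to a cone $\gamma$. Along the divisor of a ray $\rho$ with primitive vector $m_\rho\in M$, the form $\omega$ has order $a_\rho-1$, where $a_\rho=q(m_\rho)>0$.

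Let $P$ be a connected component of the fixed point set $O_\gamma^h$. Let $\age_P(h)$ be the age of $h$ on the tangent space of $O_\gamma$ at a point of $P$. For $\rho\subset\gamma$, let $\e[\theta_\rho]$, $0<\theta_\rho\le1$, be the eigenvalue of $h$ on the normal line to the divisor of $\rho$. For $h'$ commuting with $h$ put
\begin{equation}\label{stringy}
E_{h,h'}(X,W)=\sum_\gamma\sum_{h'P=P}(uv)^{\age_P(h)-n/2}\,\Pi_{h'}(P,W)\prod_{\rho\subset\gamma}\frac{(1-uv)(uv)^{a_\rho\theta_\rho}}{1-(uv)^{a_\rho}}.
\end{equation}
We define $E(X,W,G^\vee,\psi)$ as in \eqref{Esum}. This is Batyrev's orbifold E-function of a log terminal pair \cite[Definition~6.3]{Ba1}, written in the Poincar\'e dual form and with the function $W$ and the twist inserted.

For $m\in C\cap\Q^n$ put
\[
U^{h,m}=\{\xi\in U: h\xi=\xi+m\},\qquad W_m=\sum_{j:\,m_j=0}Y_j.
\]
Let $\sigma,\tau\in S$ be the images of $h,h'$. Let $o(\sigma)$ and $o(\sigma,\tau)$ be the numbers of orbits of $\langle\sigma\rangle$ and $\langle\sigma,\tau\rangle$ on $\{1,\dots,n\}$.

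\begin{Proposition}\label{loops}
As a series in fractional powers of $uv$,
\[
E_{h,h'}(X,W)=(uv)^{-o(\sigma)/2}\sum_{\substack{m\in C\cap\Q^n\\ \sigma m=\tau m=m}}(uv)^{q(m)}\,\Pi_{h'}(U^{h,m},W_m).
\]
In particular, \eqref{stringy} does not depend on the subdivision.
\end{Proposition}

\begin{proof}
Only cones $\gamma$ fixed pointwise by $\sigma$ and $\tau$ contribute to \eqref{stringy}. Their relative interiors partition the fixed part of $C$. The action of $h$ on the tangent space of $O_\gamma$ is the complexification of that of $\sigma$ on $\R^n/\R\gamma$. Hence $\age_P(h)=(n-o(\sigma))/2$.

The projection $U\to O_\gamma$ is a principal bundle for a torus of dimension $\dim\gamma$ which commutes with $h$ and $h'$. On the fibres over $P$, the element $h$ is the translation by $\sum\theta_\rho m_\rho$. Let $m=\sum c_\rho m_\rho$ with all $c_\rho>0$. Then $U^{h,m}$ is the preimage of the union of those $P$ for which $\theta_\rho\equiv c_\rho\bmod\Z$ for all $\rho$, and $W_m$ is the pull-back of $W|_{O_\gamma}$. By the Leray spectral sequence, passing to the preimage multiplies $\Pi_{h'}$ by $(1-uv)^{\dim\gamma}$. Summing $(uv)^{q(m)}$ over $c_\rho\in\theta_\rho+\Z_{\ge0}$ gives \eqref{stringy}.
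\end{proof}

Suppose that a monomial matrix has a cycle of length $\ell$ along which the product of the entries is $\e[\beta]$, $0\le\beta<1$. The corresponding eigenvalues are the $\ell$-th roots of $\e[\beta]$. So this cycle contributes $\beta+(\ell-1)/2$ to the age, and it contributes a line to the fixed subspace exactly if $\beta=0$.

\begin{Proposition}\label{smooth}
In the invertible case of Remark~\ref{transpose},
\[
E_{h,h'}(X,W)=(uv)^{\age(h)-n/2}\,\Pi_{h'}\big((\C^n)^h,\widetilde f\big).
\]
\end{Proposition}

\begin{proof}
Write $m$ in the basis $A$. Its coordinates take one value $s_c$ on each cycle $c$ of $h$, and $q(m)=\sum\ell_cs_c$. The set $U^{h,m}$ is non-empty exactly if $\ell_cs_c\equiv\beta_c\bmod\Z$ for all $c$. It is then a product of punctured eigenlines of $h$, one for each cycle. The factors with $s_c=0$ form a coordinate torus $T$ of $(\C^n)^h$, and $W_m=\widetilde f|_T$.

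Fix $T$. An $h'$-orbit consisting of $r$ of the other cycles contributes the factor $1-(uv)^r$ to $\Pi_{h'}$. Multiplying by $(uv)^{r\ell_cs_c}$ and summing over $s_c>0$, we get $(uv)^{r\beta_c}$ if $\beta_c\ne0$ and $(uv)^r$ otherwise. Thus $T$ contributes $(uv)^{\age(h)-n/2+\codim T}\Pi_{h'}(T,\widetilde f)$ in Proposition~\ref{loops}. Now apply (H1).
\end{proof}

The cohomology of the sets $U^{h,m}$ will be computed as follows. Let $I\subset\cZ$ be finite sets, let $P=(\C^*)^{\cZ}$, and let $F=\sum_{c\notin I}\ell_cY_c$ with $\ell_c\ne0$. Let $\widehat P\to P$ be a principal bundle for a finite abelian group. Let $\varphi$ be an invertible function on $\widehat P$ which transforms by a character and satisfies $d\log\varphi=\sum\beta_c\,d\log Y_c$ with $0\le\beta_c<1$. Put $\beta=\sum\beta_c$ and $\cZ_0=\{c:\beta_c=0\}$.

\begin{Proposition}\label{torus}
The part of $H^*(\widehat P,F)$ which transforms like $\varphi$ vanishes unless $I\subset\cZ_0$. In that case it has the basis $\varphi\bigwedge_{c\in\cZ\setminus K}d\log Y_c$, $K\subset I$. This class has bidegree $(|\cZ|-|K|-\beta,\ |\cZ_0|-|K|+\beta)$.
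\end{Proposition}

\begin{proof}
This part depends only on a local system of rank one on $P$, so we may use a covering $Y_c=y_c^R$. By (H3), it is computed by a tensor product of complexes in one variable. For $c\in I$ the complex is acyclic if $\beta_c\ne0$, and it has the cohomology basis $1$, $d\log Y_c$ otherwise. For $c\notin I$ its cohomology has the basis $Y_c^{\beta_c}d\log Y_c$.

To find the bidegrees, split off the factors $c\in I$ by the K\"unneth formula. The remaining torus lies in an affine space with the function $\sum\ell_cy_c^R$. By (H2), the character of $\varphi$ occurs in the cohomology of only one coordinate subspace, the one with the coordinates $y_c$, $c\notin\cZ_0$. There it is represented by a form of weight $\beta$. The Gysin sequences add $(1,1)$ for each of the other coordinates.
\end{proof}

\section{Koszul complex and the Newton cone}

In this section there is no group. Let $f$, $A$ and $C$ be as above. For $m\in\Z_{\ge0}^n$, let $\Omega^p_m$ be the span of the forms $x^m\bigwedge_{j\in K}d\log x_j$, where $|K|=p$ and $m_j>0$ for $j\in K$. The space of polynomial $p$-forms is $\Omega^p=\bigoplus_m\Omega_m^p$. Put $\Omega_C^p=\bigoplus_{m\in C}\Omega_m^p$.

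\begin{Proposition}\label{cone}
The inclusion $(\Omega_C^\bullet,df\wedge)\subset(\Omega^\bullet,df\wedge)$ is a quasi-isomorphism. Thus the cohomology of the first complex is $\Omega_f$, placed in degree $n$.
\end{Proposition}

Complexes of this kind are classical for Newton non-degenerate polynomials \cite{AS}. We cannot assume non-degeneracy. For example, if a symmetry fixes $x_1,x_2$ and exchanges $x_3,x_4$, then the part of $f$ which is bilinear in these pairs has the form $(c_1x_1+c_2x_2)(x_3+x_4)$. Instead we apply M.~Saito's theory to a monomial map, as is done for hypergeometric systems in \cite{Re}.

We need the following result. Let $\phi\colon Z\to B$ be a projective morphism of smooth varieties and $\Delta\subset Z$ a simple normal crossing divisor. Then $\Omega_Z^\bullet(\log\Delta)\otimes\mathcal D_Z$, filtered by the subcomplexes with terms $\Omega^p_Z(\log\Delta)\otimes F_{k+p}\mathcal D_Z$, is a filtered resolution of the mixed Hodge module $\omega_Z(*\Delta)$ \cite[Proposition~3.1]{MP}. Its direct image
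\begin{equation}\label{strict}
R\phi_*\big(\Omega_Z^\bullet(\log\Delta)\otimes\phi^*\mathcal D_B\big)
\end{equation}
is a strict filtered complex \cite[Theorem~2.14]{Sai}. Equivalently, the cohomology of its Rees complex has no torsion with respect to the Rees variable.

\begin{proof}[Proof of Proposition~\ref{cone}]
The case $n=0$ is trivial, so let $n>0$.

1) Consider the map $V\to B=\C^A$, $x\mapsto(x^\mu)$. Take the closure of its graph in $\mathbb P^n\times B$, normalize, and take a projective toric resolution which does not change $V$. We get a smooth toric variety $Z\supset V$ with a projective morphism $\phi\colon Z\to B$. The complement $\Delta=Z\setminus V$ is a union of toric divisors. We claim that
\begin{equation}\label{global}
R\Gamma\big(Z,\Omega_Z^p(\log\Delta)\big)=\Omega_C^p.
\end{equation}

For $I\subset\{1,\dots,n\}$, let $Z_I$ be the closure of $\{x_j=0,\ j\in I\}$. It is proper over $B$. Hence the support of its fan is the convex cone dual to the face $C_I=\{m\in C:m_j=0,\ j\in I\}$. By Demazure's theorem \cite[Theorem~9.2.3]{CLS}, $\mathcal O_{Z_I}$ has no higher cohomology. Its global sections are spanned by the $x^m$, $m\in C_I$.

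Taking residues along the divisors $Z_{\{j\}}$ gives a right resolution of $\Omega_Z^p(\log\Delta)$ whose $r$-th term is
\[
\bigoplus_{|I|=r}\mathcal O_{Z_I}\otimes\Lambda^{p-r}\langle d\log x_j: j\notin I\rangle.
\]
Consider its global sections of exponent $m\in C$, summed over $p$. They form a tensor product over $j$. The factor is $\langle1,d\log x_j\rangle$ if $m_j>0$, and it is the residue map $\langle1,d\log x_j\rangle\to\C$ if $m_j=0$. So the cohomology is $\Omega_m^\bullet$, placed at $r=0$. This proves \eqref{global}.

2) Let $f_a=\sum_{\mu\in A}a_\mu x^\mu$ have indeterminate coefficients. Consider the complexes
\[
\cK=\Omega_C^\bullet[a,z]\subset\cK'=\Omega^\bullet[a,z],\qquad\nabla=zd+df_a\wedge,
\]
where $d$ acts only on $x$. The complex under the direct image in \eqref{strict} is $\Omega_Z^\bullet(\log\Delta)[\partial_\mu]$ with the differential $d+\sum\partial_\mu\,d(x^\mu)\wedge$. By \eqref{global}, the global sections of the Rees complex of \eqref{strict} are computed by $\cK$, with $a_\mu=z\partial_\mu$. Since $B$ is affine, $H^*(\cK)$ has no $z$-torsion.

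3) The inclusion $\cK\subset\cK'$ becomes a quasi-isomorphism when $z$ is inverted. To see this, write $C=\{l_1\ge0,\dots,l_s\ge0\}$ with integral linear forms $l_i$. Let $\cK_i\subset\cK'$ be the subcomplex of forms whose exponents satisfy the first $i$ inequalities. The quotient $\cK_{i-1}/\cK_i$ is the increasing union of the subcomplexes given by $l_i(m)\ge-r$, $r=1,2,\dots$. On the $r$-th graded piece the differential is $zd+df'_a\wedge$, where $f'_a$ consists of the terms with $l_i(\mu)=0$. Contraction with the vector field $\sum_jl_i(e_j)x_j\partial/\partial x_j$ is a homotopy between $0$ and multiplication by $-rz$. So all graded pieces become acyclic.

Together with 2), this shows that $H^*(\cK)\to H^*(\cK')$ is injective.

4) The map $H^n(\Omega_C^\bullet,df\wedge)\to\Omega_f$ is surjective. Indeed, $f$ is regular on $Z$. By \eqref{global}, our map is the restriction $\mathbb H^n(Z)\to\mathbb H^n(V)$ for the complex of sheaves $(\Omega_Z^\bullet(\log\Delta),df\wedge)$. This complex is exact on $V\setminus\{0\}$. So the composition $\mathbb H^n_{\{0\}}(Z)\to\mathbb H^n(Z)\to\mathbb H^n(V)$ is an isomorphism.

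5) Localize $\C[a]$ at the maximal ideal $\mathfrak a$ of the point where $f_a=f$, and call the local ring $R$. Give $z$ the degree 1, $R$ the degree 0, and $\Omega_m^p$ the degree $q(m)-p$. Then $\cK$ and $\cK'$ are bounded complexes of graded free $R[z]$-modules. The degrees are bounded below and each graded piece is finite over $R$. Thus Nakayama's lemma applies to the ideal $(\mathfrak a,z)$.

Modulo this ideal, $\cK'$ is the Koszul complex of $f$, which is exact outside degree $n$. Hence so is $\cK'$, and by 3) so is $\cK$. The top cohomology commutes with reduction. So $H^n(\cK)\to H^n(\cK')$ is surjective by 4), and it is injective by 3). Therefore $\cK\to\cK'$ is a quasi-isomorphism of bounded complexes of free modules. It remains one modulo $(\mathfrak a,z)$.
\end{proof}

\section{Symmetry for arbitrary finite groups}

\begin{Theorem}\label{main}
Let $(f,G)$ be any Landau--Ginzburg orbifold in $n$ variables, and let $(X,W,G^\vee,\psi)$ be a dual of it. Then
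\begin{equation}\label{eqmain}
E(X,W,G^\vee,\psi)(u,v)=(-1)^nE(f,G)(u^{-1},v).
\end{equation}
More precisely, let $G$ be monomial and let $g=(\lambda,\sigma)$ and $g'=(\lambda',\tau)$ commute. Then
\begin{equation}\label{eqpair}
\frac1{|D|}\sum_{k,k'}\epsilon(h,h')E_{h,h'}(X,W)(u,v)=(-1)^{o(\sigma,\tau)}E_{g,g'}(f)(u^{-1},v),
\end{equation}
where the sum is over all $k,k'\in D^*$ such that $h=(k,g)$ and $h'=(k',g')$ commute.
\end{Theorem}

We fix $g$ and $g'$ and first choose logarithms for them. Let $\cZ$ be the set of cycles of $\sigma$ and $\ell_c$ the length of a cycle $c$. Write $\lambda=\e[b]$, $\lambda'=\e[b']$, with all cycle sums $\beta_c=\sum_{j\in c}b_j$ in $[0,1)$. Since $g$ and $g'$ commute, the vector $\nu=b+\sigma b'-b'-\tau b$ is integral. Its cycle sums $\beta_c-\beta_{\tau^{-1}c}$ lie in $(-1,1)$ and so vanish. Hence $\nu\in(\sigma-1)\Z^n$. Changing $b'$ by an integral vector, we may assume that
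\begin{equation}\label{commute}
b+\sigma b'=b'+\tau b.
\end{equation}
Put $\beta=\sum\beta_c$ and $\cZ_0=\{c:\beta_c=0\}$. Then
\begin{equation}\label{age}
n_g=|\cZ_0|,\qquad\age(g)-n/2=\beta-o(\sigma)/2.
\end{equation}

As coordinates $x_c$ on $V^g$ we take one variable from each cycle $c\in\cZ_0$. A $\sigma$-invariant vector $m\ge0$ takes one value $m_c$ on each cycle. We call $m$ \emph{relevant} if $m_c=0$ for $c\notin\cZ_0$ and all $\ell_cm_c$ are integers. In this case $\overline m=(\ell_cm_c)_{c\in\cZ_0}$ is the exponent of a monomial on $V^g$ of weight $q(m)$.

\begin{Proposition}\label{term}
Let $m\in C\cap\Q^n$ be fixed by $\sigma$ and $\tau$. The sum
\[
T_m=\frac1{|D|}\sum_{k,k'}\epsilon(h,h')\,\Pi_{h'}(U^{h,m},W_m)
\]
vanishes unless $m$ is relevant. For relevant $m$,
\[
T_m=(-1)^{o(\sigma,\tau)}u^{o(\sigma)-\beta}v^{n_g+\beta}\sum_p(-uv)^{-p}\tr\big(g'\mid\Omega^p_{\overline m}(V^g)\big).
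\]
\end{Proposition}

\begin{proof}
The disjoint union $\widehat P=\coprod_kU^{(k,g),m}$ is the preimage in $U$ of
\[
P=\{Y\in(\C^*)^n:\sigma Y=\e[m]Y\}.
\]
A point $\xi\in\widehat P$ lies in the piece with $k=\xi-\sigma\xi+m$. The set $P$ is empty unless all $\ell_cm_c$ are integers. In that case it is a torus with one coordinate $Y_c$ for each cycle, and $\tau$ permutes the forms $d\log Y_c$. On it $W_m=\sum_{c\notin I}\ell_cY_c$, where $I=\{c:m_c>0\}$.

An element $h'\in D^*\rtimes\langle g'\rangle$ maps $U^{h,m}$ to $U^{h'hh'^{-1},m}$. Multiply the induced map on forms by
\[
\alpha(h'hh'^{-1},h')/\alpha(h',h).
\]
By the cocycle identity, this gives a new action of the group on forms on $\widehat P$. The factor equals $\epsilon(h,h')$ on the pieces preserved by $h'$. Averaging over $k'$ projects to the $D^*$-invariants. So $T_m$ is the bigraded alternating trace of $(0,g')$ on the $D^*$-invariant part of $H^*(\widehat P,W_m)$ for the new action.

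For $h'=(k',1)$ the factor is $\e[\langle b,\sigma k'\rangle]$. Hence the function
\[
\varphi(\xi)=\e[\langle b,\sigma\xi\rangle]
\]
is invariant. It is well defined because $\lambda\in D$, and $d\log\varphi=\sum\beta_c\,d\log Y_c$ on $\widehat P$. The invariant cohomology is therefore given by Proposition~\ref{torus}. In particular, it vanishes unless $m$ is relevant.

For $h'=(0,g')$ the factor is $\e[-\langle b',\tau k\rangle]$. Thus
\begin{align*}
\frac{(h'\varphi)(\tau\xi)}{\varphi(\tau\xi)}
&=\e\big[-\langle b',\tau\xi-\sigma\tau\xi+m\rangle+\langle b,\sigma\xi\rangle-\langle b,\sigma\tau\xi\rangle\big]\\
&=\e\big[-\langle b',m\rangle+\langle b'+\tau b-b-\sigma b',\sigma\tau\xi\rangle\big]=\e[-\langle b',m\rangle]
\end{align*}
by \eqref{commute}.

The element $g'$ multiplies the monomial $x^{\overline m}$ on $V^g$ by the same number. Indeed, restrict all vectors to the union of the cycles in $\cZ_0$. The open torus of $V^g$ consists of the points $\e[\eta]$ with $\sigma\eta+b=\eta$. On this affine space of vectors $\eta$, the function $x^{\overline m}$ is a constant multiple of $\e[\langle m,\eta\rangle]$. By \eqref{commute}, the map $\eta\mapsto\tau\eta+b'$ preserves this space. So $x^{\overline m}\circ g'=\e[\langle m,b'\rangle]x^{\overline m}$, as claimed.

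Finally, let $K\subset I$ be $\tau$-invariant with $|K|=p$. On $\bigwedge_{c\in K}d\log x_c$ the element $g'$ acts by $\sgn(\tau|K)$. On $\bigwedge_{c\notin K}d\log Y_c$, which has degree $o(\sigma)-p$, it acts by $\sgn(\tau|\cZ)\sgn(\tau|K)$. Since $(-1)^{o(\sigma)}\sgn(\tau|\cZ)=(-1)^{o(\sigma,\tau)}$, the formula follows from Proposition~\ref{torus}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $G$ is monomial. Let $A^g$ be the set of exponents of the non-zero restrictions to $V^g$ of the monomials $x^\mu$, $\mu\in A$, and let $C^g$ be the cone spanned by it. The set $A^g$ contains the exponents of $f^g$.

The map $m\mapsto\overline m$ is a bijection from the relevant vectors in $C$ to the lattice points of $C^g$. Indeed, a relevant $m\in C$ is a non-negative combination of vectors $\mu$ supported on the cycles in $\cZ_0$, so $\overline m\in C^g$. For the converse one averages such a combination over $\langle\sigma\rangle$.

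Only $\tau$-invariant exponents contribute to the trace of $g'$. So Proposition~\ref{cone}, applied to $f^g$ and $A^g$, gives
\[
\sum_mt^{q(m)}\sum_p(-t)^{-p}\tr\big(g'\mid\Omega^p_{\overline m}(V^g)\big)=(-t)^{-n_g}\Phi_{g,g'}(t),
\]
where $m$ runs over the relevant $\tau$-invariant vectors in $C$. By Propositions~\ref{loops} and~\ref{term}, the left hand side of \eqref{eqpair} equals
\[
(-1)^{o(\sigma,\tau)}(-u)^{-n_g}(v/u)^{\beta-o(\sigma)/2}\,\Phi_{g,g'}(uv).
\]
By \eqref{Egg} and \eqref{age}, this is the right hand side. To get \eqref{eqmain}, multiply \eqref{eqpair} by $(-1)^{n-o(\sigma,\tau)}/|G|$ and sum over all commuting pairs in $G$.
\end{proof}

Now let $f$ be invertible, with both $f$ and $\widetilde f$ quasihomogeneous with positive weights and an isolated critical point. Let $G=G_0\rtimes S$ be as in Remark~\ref{transpose}, and let $\widetilde G_0\subset G_{\widetilde f}$ be the annihilator of $G_0$. Takahashi's dual pair is $(\widetilde f,\widetilde G_0\rtimes S)$. For commuting $\sigma,\tau\in S$ put $E^{\sigma,\tau}(f,G_0)=|G_0|^{-1}\sum E_{g,g'}(f)$, the sum being over the commuting pairs in $G$ lying above $(\sigma,\tau)$.

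\begin{Corollary}\label{BHHT}
For all commuting $\sigma,\tau\in S$,
\[
E^{\sigma,\tau}(\widetilde f,\widetilde G_0)(u,v)=(-1)^{o(\sigma,\tau)}E^{\sigma,\tau}(f,G_0)(u^{-1},v).
\]
\end{Corollary}

\begin{proof}
Take $D=G_f$. Sum \eqref{eqpair} over the pairs $(g,g')$ above $(\sigma,\tau)$ and divide by $|G_0|$. By Proposition~\ref{smooth}, $E_{h,h'}(X,W)=E_{(k,\sigma),(k',\tau)}(\widetilde f)$, which does not depend on $\lambda,\lambda'$.

Let $\Z^2$ act through $\sigma$ and $\tau$. Commutation of $h$ and $h'$ means that $(\lambda,\lambda')$ and $(k,k')$ are 1-cocycles of $\Z^2$, and $\epsilon(h,h')$ is their cup product. By Poincar\'e duality for $\Z^2$, the sum $|G_0|^{-1}\sum_{\lambda,\lambda'}\epsilon(h,h')$ vanishes unless $(k,k')$ is a coboundary in $G_0^*=G_{\widetilde f}/\widetilde G_0$. In that case it equals
\[
|H^1(\Z^2,G_0)|/|H^0(\Z^2,G_0)|=|H^2(\Z^2,G_0)|=|H^0(\Z^2,G_0^*)|.
\]
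In both cases it is the number of common fixed points of $(k,\sigma)$ and $(k',\tau)$ on the coset space $(G_{\widetilde f}\rtimes S)/(\widetilde G_0\rtimes S)$. The group $G_{\widetilde f}$ permutes the cosets transitively, so all of them contribute equally. The trivial coset is fixed exactly if $k,k'\in\widetilde G_0$. Hence the left hand side becomes $E^{\sigma,\tau}(\widetilde f,\widetilde G_0)$.
\end{proof}

\begin{Remark}
PC requires that the number of orbits of each subgroup of $S$ be congruent to $n$ modulo 2. Under it the sign in Corollary~\ref{BHHT} is $(-1)^n$. Summing over $\tau$ gives \cite[Conjecture~3]{EG4}. Summing over $\sigma$ as well and putting $u=v=1$ gives
\[
\overline\chi^{\rm orb}(V_f,G_0\rtimes S)=(-1)^n\,\overline\chi^{\rm orb}(V_{\widetilde f},\widetilde G_0\rtimes S),
\]
which is proved in \cite{EG3} for cyclic $S$.
\end{Remark}

\section{Absence of symmetry among Landau--Ginzburg orbifolds}

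Mirror partners must have the same central charge $\hat c=\sum(1-2q_j)$. In the next theorem the candidate $F$ has no quadratic terms. An invariant quadratic form in further variables is allowed through the twist.

\begin{Theorem}\label{nogo}
Let $G\subset{\rm SL}(2,\C)$ be the binary icosahedral group, and let $f$ be an invariant binary form of degree $d>600$ without multiple factors. Let $(F,H)$, $H\subset{\rm GL}(N,\C)$, be a Landau--Ginzburg orbifold such that $F$ has no quadratic terms and $\hat c(F)=\hat c(f)$. Then, for every twist $\psi$ of $H$,
\[
E(F,H,\psi)(u,v)\ne\pm E(f,G)(u^{-1},v).
\]
\end{Theorem}

A product of eleven general invariants of degree 60 is such a form $f$.

\begin{proof}
Put $\hat c=2-4/d$. Each of the eight non-trivial conjugacy classes of $G$ has age 1 and fixes only the origin. Hence
\begin{equation}\label{ico}
E(f,G)(u^{-1},v)=8+\sum_rc_r(uv)^{r/d-\hat c/2},
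\end{equation}
where $c_r$ is the dimension of the invariants of degree $r$ in the Jacobian algebra. For $r\le60$ it is the coefficient of $t^r$ in Klein's series $(1-t^{60})/\big((1-t^{12})(1-t^{20})(1-t^{30})\big)$. In particular,
\[
c_0=c_{12}=c_{20}=c_{30}=1,\qquad c_{60}=2,\qquad c_4=c_6=c_{10}=0.
\]
Suppose that $E(F,H,\psi)$ equals \eqref{ico} up to sign. From now on $q_i$ and $V_q$ refer to $F$.

1) For each $i$, the polynomial $F$ contains a monomial $x_i^ax_j$ with $a\ge2$, possibly with $j=i$. So $q_i<1/2$. We recall why $\hat c(F)\ge N/3$ (cf.\ \cite{KS1}). For $q>1/3$, the derivative $\partial F/\partial x_j$ vanishes on $V_q$ unless $q_j=1-2q$. Hence $\dim V_{1-2q}\ge\dim V_q$. So the variables of weight $q>1/3$ can be paired with distinct variables of weight $1-2q<1/3$. Each pair contributes $2q>2/3$ to $\hat c$, and each unpaired variable contributes at least $1/3$. In particular $N\le5$.

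2) For $h\in H$ put $\delta(h)=\age(h)+n_h/2-\sum q_i$. By \eqref{Egg}, $E_{h,h'}(F)$ is homogeneous in $u,v$ of degree $2\delta(h)-\hat c$. Choose homogeneous coordinates in which $h=\e[\theta]$ is diagonal, $0\le\theta_i<1$. Put $\kappa_i=\theta_i-q_i$ if $\theta_i\ne0$, and $\kappa_i=0$ otherwise. Then
\[
\delta(h)=\sum\kappa_i+\hat c(F^h)/2.
\]
If a monomial $x^\mu$ of $F$ contains a variable moved by $h$, then $\langle\theta,\mu\rangle$ is a positive integer. Thus $\kappa$ is non-negative on the cone $C$ spanned by the exponents of $F$.

By Proposition~\ref{cone}, $\Omega_C^N$ maps onto $\Omega_F$, and so onto the $N$-forms modulo those vanishing to second order. Hence $C$ contains $\mathbf 1=(1,\dots,1)$ and all $\mathbf 1+e_i$. The first fact and 1), applied to $F^h$, give $\delta(h)\ge n_h/6$. If $n_h=0$, the second gives $\kappa_i\ge-\delta(h)$ for all $i$, and therefore $|\kappa_i|\le5\delta(h)$.

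3) For $0\le r\le60$ let $H_r=\{h\in H:\delta(h)=r/d\}$. Since $60/d<1/10$, each $h\in H_r$ has $n_h=0$. It has the form $h=J\e[\kappa]$, where $J=\e[(q_1,\dots,q_N)]$ and $\kappa$ is a semisimple operator with eigenvalues in $(-1/2,1/2)$. So $\kappa$ is determined by $h$ and has the same centralizer in $H$.

Let $s>0$, $sr\le60$ and $J\e[s\kappa]\in H$. We claim that this element lies in $H_{sr}$. The numbers $\theta'_i=q_i+s\kappa_i$ are less than 1, and $\langle\theta',\mu\rangle\ge1$ for all exponents $\mu$ of $F$. Applying this to $x_i^ax_j$, we get $\theta_i'>0$. So the age is $\sum\theta_i'$, which proves the claim.

4) By \eqref{twist}, $\psi(h,h')\psi(h',h)=1$ and $\psi(h,1)=\pm1$. Moreover, $\psi(h,\cdot)/\psi(h,1)$ is a character of the centralizer of $h$. Call $h$ \emph{regular} if this character is trivial. The conjugacy class of $h\in H_r$ contributes $\psi(h,1)(uv)^{r/d-\hat c/2}$ to the E-function if $h$ is regular, and 0 otherwise.

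Since $c_0=1$ and $H_0\subset\{J\}$, the element $J$ lies in $H$ and is regular. It is central. For any regular $h$ we get
\[
\psi(h,1)=\psi(h,J)=\psi(J,h)^{-1}=\psi(J,1).
\]
So there is no cancellation, and $H_r$ contains exactly $c_r$ regular classes. It also follows that $J\e[\kappa]$ is regular if and only if $\psi(\e[\kappa],h')/\psi(1,h')=1$ for all $h'\in H$ commuting with $\kappa$. This expression is multiplicative in its first argument. Hence an integer combination of proportional operators $\kappa$ of regular elements again gives a regular element, provided that its trace is $r/d$ with $0<r\le60$.

5) Take regular elements $J\e[\kappa_r]\in H_r$ for $r=12,20,30$. The operators $5\kappa_{12}$, $3\kappa_{20}$ and $2\kappa_{30}$ give regular elements of $H_{60}$. As $c_{60}=2$, two of these operators are conjugate under $H$, and we may assume that they are equal. Then one of the operators
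\[
2\kappa_{12}-\kappa_{20},\qquad\kappa_{30}-2\kappa_{12},\qquad\kappa_{30}-\kappa_{20}
\]
gives a regular element of $H_4$, $H_6$ or $H_{10}$, respectively. This contradicts $c_4=c_6=c_{10}=0$.
\end{proof}

\section{Examples}

Let $f$ be a form of degree $d$ defining a smooth projective hypersurface, and let $G$ be any finite linear group preserving $f$. This covers the pairs of Theorem~\ref{nogo} and the quintic pairs listed in \cite{Mu}. Write $V\oplus V^-\cong V^+$ with monomial modules $V^+$ and $V^-$ of dimensions $a$ and $b$. Let $x_i$ be the coordinates on $V^+$ and $p_j$ those on $(V^-)^*$. Let $A$ consist of the exponents of all monomials of degree $d$ in the $x_i$ and of all products $x_ip_j$.

The cone $C$ is cut out of the orthant by the single inequality $\deg_p\le\deg_x$. So $X/D^*$ is a hypersurface in $\C^{a+b+1}$, and the dual is given by
\[
Y_1\cdots Y_a=Y_0\,Y_1'\cdots Y_b',\qquad W=\sum_{i=1}^aY_i+\sum_{j=1}^bY_j',\qquad
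\omega=Y_0^{1/d}\bigwedge_{i=1}^a\frac{dY_i}{Y_i}\wedge\bigwedge_{j=1}^bdY_j'.
\]
The group $G$ permutes the $Y_i$, $i\ge1$, and the $Y_j'$ as it permutes the coordinate lines of $V^+$ and $V^-$.

Take Klein's quartic $f=x_1^3x_2+x_2^3x_3+x_3^3x_1$ with $G={\rm PSL}(2,7)\times\langle J\rangle$, where $J$ is multiplication by $i$. A comparison of characters shows that one can take $a=24$ and $b=21$. The module $V^+$ is induced from a suitable non-trivial character of a Sylow 7-subgroup of ${\rm PSL}(2,7)$. The module $V^-$ is induced from a linear character of a Sylow 2-subgroup which equals $-1$ on the elements of order 4. On both, $J$ acts by $i$.

The group $G$ has 17 conjugacy classes of elements fixing only the origin, and the other classes contribute nothing to $E(f,G)$. The ages are distributed as follows.
\begin{center}
\begin{tabular}{lccccccc}
\hline
age & $3/4$ & $1$ & $5/4$ & $3/2$ & $7/4$ & $2$ & $9/4$\\
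number of classes & 1 & 1 & 4 & 5 & 4 & 1 & 1\\
\hline
\end{tabular}
\end{center}
By Theorem~\ref{main}, the 45-dimensional dual has the E-function
\[
-\big(s^{-3}+s^{-2}+4s^{-1}+5+4s+s^2+s^3\big),\qquad s=(v/u)^{1/4}.
\]

\end{document}
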